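\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Echo}{Echo}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\pf}[1]{\par\noindent{\it #1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Cohomology of Harmonic Forms on Stratified Spaces}

\head{1. Introduction}

We compute the cohomology of the complex of harmonic forms on a singular
space. The terms used in the theorem are explained directly after it.

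\begin{stmt}{Theorem 1}
Let $X$ be a compact, oriented, smoothly stratified pseudomanifold of
dimension $n$, whose regular part $M$ is connected and carries an adapted
metric. Let $\kappa$ be the threshold of $X$, and put $b_q=\dim IH^q(X)$.
Then
$$H^p(\Harm^*(M),d)\;\cong\; IH^p(X)\oplus\Echo^{p-1},$$
where $\Echo^q$ is a subspace of $IH^q(X)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If $q<\kappa$ or $q\ge n-\kappa$, then $\Echo^q=0$ for every
adapted metric.
\item[\rm(b)] If $q=\kappa$, then $\dim\Echo^q=b_\kappa-b_{n-\kappa}$ for
every adapted metric.
\item[\rm(c)] If $\kappa<q<n-\kappa$, then $\Echo^q=IH^q(X)$ for a generic
adapted metric.
\item[\rm(d)] Genericity cannot be dropped from {\rm(c)}. For all integers
$1\le k<q<n-k$ there is such an $X$, with all weights equal to $1$ and with
$\kappa=k$, which has an adapted metric with $\Echo^q\ne IH^q(X)$.
\end{enumerate}
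\end{stmt}

On any Riemannian manifold $M$, complete or not, we let $\Harm^p(M)$ be the
space of $p$-forms $\omega$ such that $\Delta\omega=(d\delta+\delta d)\omega=0$
and such that $\omega$, $d\omega$, $\delta\omega$ and $\delta d\omega$ are
square integrable. These spaces form a complex under $d$, whose cohomology
is the {\it harmonic cohomology} of $M$.

Our stratifications are those of Thom and Mather, and strata of codimension
one are allowed. A point of a singular stratum $S$ of dimension $m$ has a
neighborhood $\mathbb B^m\times C(L)$, where $\mathbb B^m$ is a ball and
$C(L)$ is the cone on a compact link $L$ of dimension $f=n-m-1$. Give each
singular stratum a weight $c>0$. A smooth metric on $M$ is {\it adapted} if
every singular point has such a chart in which the metric is quasi-isometric to
\begin{equation}\label{model}
dx^2+dr^2+r^{2c}g_L ,\qquad 0<r<1,
\end{equation}
where $g_L$ is adapted on $L$ for the inherited weights. The weights determine
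a perversity, recalled in section 2, and $IH^*$ is intersection cohomology for
that perversity. Iterated cone metrics have all weights equal to $1$, and give
the lower middle perversity.

The {\it threshold} $\kappa$ is the least integer $j\ge0$ for which some
singular stratum satisfies
\begin{equation}\label{threshold}
\hbox{(i)}\ \ f=2j\ \hbox{ and }\ IH^j(L)\neq0,
\qquad\hbox{or}\qquad
\hbox{(ii)}\ \ 0<f-2j<1/c .
\end{equation}
If there is no such integer, then $\kappa=\infty$. For iterated cone metrics
(ii) never occurs, and $2\kappa+1$ is the smallest codimension of a stratum
at which the Witt condition fails.

We call a property {\it generic} if, in each quasi-isometry class, the metrics
which have it form a set that is open in the uniform topology and dense in the
following strong sense. Given any metric $g$ in the class and any non-empty
open $U\subset M$, the property can be achieved by an arbitrarily
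$C^\infty$-small change of $g$ with compact support in $U$. Finitely many
generic properties hold simultaneously for a generic metric.

\medskip

Cappell, DeTurck, Gluck and Miller [2006] showed that the smooth harmonic
forms on a compact, connected, oriented manifold with non-empty boundary have
cohomology $H^p(M;\R)\oplus H^{p-1}(M;\R)$. They named the second summand an
echo, and asked what happens on stratified spaces and for the
$\bar\partial$ operator.

The closest earlier work is that of Bei and Spreafico [2025], who introduced
the complex $\Harm^*$ used here, in the setting of Hilbert complexes. Write
$d,\delta$ for the maximal closed extensions in $L^2$, and $d_0,\delta_0$ for
the minimal ones. Put
$$H^q_{(2)}=\ker d/\im d,\qquad K^q=\ker d_0\cap\ker\delta_0
\qquad\hbox{(in degree $q$)}.$$
Assuming that $H^*_{(2)}$ is finite-dimensional, they proved that
\begin{equation}\label{BS}
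H^p(\Harm^*,d)\oplus K^{p-1}\;\cong\;H^p_{(2)}\oplus H^{p-1}_{(2)},
\end{equation}
and they applied this to stratified spaces. The term $K^q$ is analytic. They
showed that its dimension lies between $0$ and the rank of the map from
minimal to maximal $L^2$ cohomology.

Theorem 1 evaluates this term, for any depth of stratification and any
weights. Its main content is in the range $\kappa<q<n-\kappa$. There the
harmonic cohomology is in general not a topological invariant, or even a
quasi-isometry invariant, but its generic value is topological. We claim no
novelty for Witt spaces with cone metrics, which go back to Cheeger [1980], or
for isolated conical points. In both of these cases the range is empty.

Two results about arbitrary Riemannian manifolds enter the proof. The first
replaces the finiteness hypothesis in (\ref{BS}) by a condition which is
necessary as well as sufficient. Let $\Phi[\omega]=([\omega],[\delta\omega])$,
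and let $\pi([\alpha],[\beta])$ be the orthogonal projection of $\beta$ to $K$.

\begin{stmt}{Theorem 2}
On any Riemannian manifold, the sequence
$$0\longrightarrow H^p(\Harm^*,d)\stackrel{\Phi}{\longrightarrow}
H^p_{(2)}\oplus H^{p-1}_{(2)}\stackrel{\pi}{\longrightarrow}K^{p-1}
\longrightarrow0$$
is exact for all integers $p$ if and only if $\im d+\im\delta$ is closed in
$L^2$.
\end{stmt}

\begin{stmt}{Corollary}
Let $M$ be any relatively compact open subset of a connected, non-compact
Riemannian manifold. Then $H^p(\Harm^*(M),d)\cong H^p_{(2)}\oplus H^{p-1}_{(2)}$.
In a Hermitian manifold, the same holds with $\bar\partial$, its Laplacian and
$L^2$ Dolbeault cohomology in place of $d$, $\Delta$ and $H^*_{(2)}$.
\end{stmt}

No regularity or pseudoconvexity of the boundary is required here, and the
groups may be infinite-dimensional or non-Hausdorff.

The second result finds the generic dimension of $K^q$. In degree $q$, put
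$$Z^q=\ker d_0,\qquad B^q=\overline{\im d},\qquad W^q=Z^q\cap B^q,\qquad
I^q=Z^q/W^q,\qquad V^q=B^q/W^q .$$
These spaces depend only on the quasi-isometry class of the metric. When
$H^*_{(2)}$ is finite-dimensional, $I^q$ is the image of minimal in maximal
$L^2$ cohomology. Call $q$ {\it exceptional} if $n=2q$ and $q$ is even. In that
case $\int\alpha\wedge\beta$ induces symmetric forms on $I^q$ and $V^q$. We
write $i^\pm$ and $v^\pm$ for their positive and negative indices, which may
be infinite.

\begin{stmt}{Theorem 3}
Let $M$ be a connected, oriented Riemannian $n$-manifold with
$\dim I^q<\infty$. Put
$$\mu=\begin{cases}
\max(0,\ \dim I^q-\dim V^q)&\hbox{if $q$ is not exceptional,}\\
\max(0,\ i^+-v^-)+\max(0,\ i^--v^+)&\hbox{if $q$ is exceptional.}
\end{cases}$$
Then $\dim K^q\ge\mu$ for every metric in the quasi-isometry class of $M$, and
equality holds for a generic one.
\end{stmt}

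\noindent{\bf Example.} Let $X$ be the product of $S^2$ with the suspension of
the torus $T^2$, with all weights $1$. Then $n=5$, $\kappa=1$ and
$(b_0,\dots,b_5)=(1,2,1,3,0,1)$. For a product metric the area form of $S^2$
lies in $K^2$, because by Lemma 4 the constants on the suspension lie in
$\ker d_0$. So the class of this form has no echo, and $H^3(\Harm^*,d)$ has
dimension $3$. An arbitrarily small change of the metric in an arbitrarily
small ball raises the dimension to $4$.

\medskip
\noindent{\bf Remarks.}
1. A boundary is a stratum whose link is a point, so it gives $\kappa=0$. If
the metric is smooth up to some open piece of the boundary, then (c) needs no
genericity. Indeed, a form in $K^q$ stays closed and co-closed when extended by
zero across that piece, and so vanishes by unique continuation. This is the
mechanism in Cappell, DeTurck, Gluck and Miller [2006]. For a smooth manifold
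with boundary their isomorphism is also given by $\Phi$, so the smooth and the
$L^2$ harmonic cohomology agree.

\noindent 2. The space $K^q$ is the intersection of the spaces of absolute and
relative harmonic fields. On manifolds with boundary, the angles between these
spaces are the Poincar\'e duality angles of DeTurck and Gluck; see Shonkwiler
[2009]. Part (d) shows that a singular stratum, unlike a smooth boundary, allows
such an angle to vanish.

\noindent 3. The examples in (d) attain the upper bound $\dim I^q$ of Bei and
Spreafico for $\dim K^q$, while generic metrics attain the lower bound $0$. We
do not determine, for an individual $X$, all the values that non-generic
metrics can take in the range $\kappa<q<n-\kappa$.

\head{2. Hodge decompositions}

\noindent{\bf Conventions and definitions.} The manifold $M$ has no boundary;
a manifold with boundary is replaced by its interior. Except in section 3, $M$
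is connected and oriented. Forms are square integrable unless we say otherwise.
Closed, exact, co-closed and co-exact mean lying in $\ker d$, $\im d$,
$\ker\delta$ and $\im\delta$. We omit degrees when they are clear. The facts in
the next three paragraphs are standard; see Br\"uning and Lesch [1992].

We have $d^*=\delta_0$ and $\delta^*=d_0$. Hence
$(\ker d)^\perp=\overline{\im\delta_0}\subset\ker\delta$ and
$(\ker\delta)^\perp=\overline{\im d_0}\subset\ker d$. So {\it every exact form
is $d$ of a co-closed form, and every co-exact form is $\delta$ of a closed
form.} If $H^*_{(2)}$ is finite-dimensional, then $\im d$ and $\im\delta_0$ are
closed, and there is an orthogonal decomposition
\begin{equation}\label{hodge}
L^2=\im d\oplus(\ker d\cap\ker\delta_0)\oplus\im\delta_0,
\qquad \ker d\cap\ker\delta_0\cong H^*_{(2)} .
\end{equation}

Up to sign, the Hodge star interchanges $d$ with $\delta$ and $d_0$ with
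$\delta_0$. Therefore
\begin{equation}\label{star}
(Z^q)^\perp=*B^{n-q},\qquad (B^q)^\perp=*Z^{n-q},\qquad K^q=Z^q\cap(B^q)^\perp .
\end{equation}
In particular $\int\alpha\wedge\beta=0$ for $\alpha\in Z^q$ and
$\beta\in B^{n-q}$. This is why the wedge pairing descends to $I$ and to $V$.

We say that {\it Stokes' theorem holds in degree $p$} if $d=d_0$ on $p$-forms.
Since $d_0=\delta^*$, this means that $\int d(u\wedge u')=0$ for all
$u,u'\in\dom d$ of degrees $p$ and $n-1-p$. So it holds in degree $p$ if and
only if it holds in degree $n-1-p$. If it holds in degree $q-1$ or in degree
$q$, then $B^q\subset Z^q$, so that $V^q=0$ and $K^q\cong I^q$.

We quote two theorems. The first is due in this generality to Bei [2014], who
calls adapted metrics quasi edge metrics with weights. It builds on Cheeger
[1980] and on Hunsicker and Mazzeo [2005], among others.

\begin{stmt}{$L^2$ de\,Rham Theorem}
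For an adapted metric on a compact, oriented, smoothly stratified
pseudomanifold $X$, the space $H^p_{(2)}$ is finite-dimensional and isomorphic
to $IH^p(X)$. The perversity is $f-\lceil f/2+1/(2c)\rceil$ on a stratum with
$f>0$, and $-1$ on a stratum with $f=0$. The coefficients are real, and are
stratified in the sense of Friedman.
\end{stmt}

This applies to the links as well as to $X$. The second theorem is due to
Aronszajn [1957].

\begin{stmt}{Unique Continuation Theorem}
On a connected Riemannian manifold, a smooth solution of $\Delta\omega=0$ which
vanishes on a non-empty open set is zero. The same is true for the
$\bar\partial$-Laplacian of a Hermitian manifold.
\end{stmt}

\head{3. The images of $d$ and $\delta$}

Put $R=\im d+\im\delta$. Then $R^\perp=K$, so $R$ is closed if and only if
$R=K^\perp$. As Bei and Spreafico observed, $R$ is closed when $H^*_{(2)}$ is
finite-dimensional. Indeed, by (\ref{hodge}) it then contains a closed subspace
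of finite codimension.

\medskip
\pf{Proof of Theorem 2}
A closed form $\omega$ lies in $\Harm^*$ exactly when $\omega\in\dom\delta$ and
$\delta\omega$ is closed. If $\omega=d\beta$ with $\beta\in\Harm^*$, then
$\delta\omega=-d\delta\beta$ is exact. So $\Phi$ is well defined. Since $K$
consists of closed forms orthogonal to $R$, the map $\pi$ is well defined and
onto, and $\pi\Phi=0$.

Suppose first that $R=K^\perp$. This half of the argument is modeled on those
of the two earlier papers. We have $L^2=\ker d+\im\delta=\ker\delta+\im d$.

Let $\Phi[\omega]=0$. Write $\omega=d\beta$ with $\beta$ co-closed, and
$\delta\omega=d\eta$. After changing $\eta$ by a closed form we have
$\eta=\delta\gamma$, and we may take $\gamma$ closed. Then
$d(\beta-\gamma)=\omega$ and $\Delta(\beta-\gamma)=\delta\omega-d\delta\gamma=0$,
with $\beta-\gamma\in\Harm^*$. So $\Phi$ is one-to-one.

Now let $\alpha$ and $\beta$ be closed, with $\beta\perp K$. Write
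$\alpha=du+\alpha'$ with $\alpha'$ co-closed. Then $\alpha'\in\Harm^*$ and
$\Phi[\alpha']=([\alpha],0)$. Write $\beta=dv+\delta\gamma$ with $\gamma$
closed. Then $\delta\gamma$ is closed, so $\gamma\in\Harm^*$ and
$\Phi[\gamma]=([\gamma],[\beta])$. These two constructions show that
$\im\Phi=\ker\pi$.

Conversely, suppose that the sequence is exact for all $p$. We claim that

\smallskip
(A) every closed form orthogonal to $K$ lies in $R$;

(B) if $x\in\dom d$, $x\perp K$ and $dx$ is co-exact, then $x\in R$.
\smallskip

\noindent Claim (A) is immediate from $\ker\pi\subset\im\Phi$. For (B), write
$dx=\delta\omega$ with $\omega$ closed. By (A), $\omega$ is the sum of an exact
form and a co-closed form, so we may take $\omega$ exact. Then
$\omega\in\Harm^*$ and $\Phi[\omega]=0$. Hence $\omega=d\beta$ for some
$\beta\in\Harm^*$, and $dx=-d\delta\beta$. Applying (A) to $x+\delta\beta$
proves (B).

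Consider the pairs $(y,\gamma)\in\dom d\times\dom\delta$ with $y\perp K$ and
$dy+\delta\gamma$ closed. They form a Hilbert space in the graph norms. By (A),
the bounded map $(y,\gamma)\mapsto dy+\delta\gamma$ takes this space onto
$\ker d\cap K^\perp$, so it has a bounded linear right inverse. We obtain a
bounded linear map
$$A\colon\ker d\cap K^\perp\to\dom d\cap K^\perp
\qquad\hbox{with}\qquad e-dAe\in\im\delta .$$
Choose $\eps>0$ with $\eps\|A\|<1$, and let $Q$ be the spectral projection of
$d^*d$ for $[0,\eps^2]$. Define $T=AdQ$ on $K^\perp$. Then $\|T\|<1$.

Let $x\in K^\perp$. We have $x-Qx\in\im d^*\subset R$, and so $Qx\perp K$. Also
$d(Qx-Tx)$ is co-exact, so $Qx-Tx\in R$ by (B). Thus $(1-T)K^\perp\subset R$.
Since $1-T$ is invertible on $K^\perp$, we get $R=K^\perp$. \done

\pf{Proof of the Corollary}
Choose a smoothly bounded, relatively compact open set $D\supset\overline M$.
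By G\aa rding's inequality, the Fredholm alternative applies to the equation
$\Delta u=\varphi$ for $u$ in the Sobolev space $H^1_0(D)$. A solution of the
homogeneous equation is closed and co-closed, and remains so when extended by
zero. By unique continuation it vanishes.

So the equation is solvable for every $L^2$ form $\varphi$ on $M$, extended by
zero. By interior regularity $u$ has two derivatives in $L^2(M)$, and hence
$\varphi=d(\delta u)+\delta(du)\in R$. Thus $R=L^2$ and $K=0$, and Theorem 2
applies.

The proof of Theorem 2 used only that $d$ and $\delta$ are closed, densely
defined operators of square zero with $\delta^*\subset d$. Both arguments
therefore apply without change to $\bar\partial$ and its formal adjoint. \done

\head{4. Generic metrics}

In this section we prove Theorem 3. Combining a variation of the metric with
unique continuation is a familiar plan; see Uhlenbeck [1976] and Honda [2004].
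Here, however, the first variation of the inner product can vanish at a point
on two non-zero forms, as it does on $dx_1\wedge dx_2$ and $dx_3\wedge dx_4$.
We therefore make a large change of metric in a thin layer, and return to small
changes by analyticity.

Fix $q$ and drop it from the notation. If $q$ is $0$ or $n$, then $V=0$ and
there is nothing to prove, so let $0<q<n$. For a metric $g$ in the given class,
let $P_g$ be the orthogonal projection onto $W^\perp$, and define
$$\Gamma_g\colon I\times V\to\R,\qquad
\Gamma_g([\alpha],[\beta])=\langle P_g\alpha,P_g\beta\rangle_g .$$
The spaces $I$ and $V$ are represented by $I'=Z\cap W^\perp$ and
$V'=B\cap W^\perp$. Since $W$ contains $du$ for every smooth, compactly
supported $u$, the elements of $I'$ and $V'$ are closed and co-closed, hence
smooth. The kernels of $\Gamma_g$ in $I'$ and $V'$ are
$$K=Z\cap B^\perp\qquad\hbox{and}\qquad J=B\cap Z^\perp .$$
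If $n=2q$, then $K=Z\cap*Z$ and $J=B\cap*B$ are invariant under $*$. For
exceptional $q$ we mark the $\pm1$ eigenspaces of $*$ by a superscript.

Say that $g$ is {\it transverse} if $K=0$ or $J=0$. For exceptional $q$ we
require instead that each of the pairs $(K^+,J^-)$ and $(K^-,J^+)$ has a zero
member.

\begin{stmt}{Lemma 1}
Every metric satisfies $\dim K\ge\mu$, and a transverse metric satisfies
$\dim K=\mu$.
\end{stmt}

\pf{Proof}
The codimensions of $K$ in $I'$ and of $J$ in $V'$ both equal $\rank\Gamma_g$.
So $\dim K+\dim V=\dim J+\dim I$, which settles the case where $q$ is not
exceptional.

Let $q$ be exceptional. The space $Z+B$ is closed, since $B$ has finite
codimension in it. By (\ref{star}) we get $W^\perp=*(Z+B)$. Hence
$$E=I'+V'=(Z+B)\cap*(Z+B)$$
is closed and invariant under $*$. The wedge form is non-degenerate on $E$,
with indices $\dim E^\pm$, and it makes $E$ the orthogonal direct sum of $I'$
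and $V'$. Therefore $\dim I=i^++i^-$ and $\dim E^-=i^-+v^-$.

Consider the orthogonal projection $I'\to E^-$. By (\ref{star}), a self-dual
element of $Z$ lies in $B^\perp$, so the kernel is $K^+$. An element of $E^-$
orthogonal to the image lies in $Z^\perp=*B$, and hence in $B$. So the
orthogonal complement of the image is $J^-$. Counting dimensions gives
$$\dim K^++v^-=\dim J^-+i^+ .$$
The same holds with the signs reversed, and the lemma follows. \done

Let $\Sigma\subset M$ be a small piece of hypersurface. Near it, use normal
coordinates $(t,y)$ with $g=dt^2+h_t$. Let $h=h(s,y)$ be a smooth family of
metrics on $\Sigma$ such that $h-h_0$ has compact support in
$(-1,1)\times\Sigma$. For small $\eps>0$,
$$g_\eps=g+(h-h_0)(t/\eps,y)$$
is a metric on $M$, quasi-isometric to $g$ uniformly in $\eps$. For
$\alpha\in I'$ and $\beta\in V'$, define top-degree forms on $\Sigma$ by
$$F_1(h)=\langle\alpha|_\Sigma,\beta|_\Sigma\rangle_h\vol_h,\qquad
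F_2(h)=\langle(*\alpha)|_\Sigma,(*\beta)|_\Sigma\rangle_h\vol_h,\qquad
F=F_1-F_2 .$$
Here $*$, $I'$ and $V'$ refer to $g$, and the bar denotes pull-back. The next
lemma is a version for forms of the thin inclusion expansions known for the
conductivity equation; see Beretta, Francini and Vogelius [2003].

\begin{stmt}{Lemma 2}
As $\eps\to0$,
$$\Gamma_{g_\eps}([\alpha],[\beta])=\Gamma_g([\alpha],[\beta])
+\eps\int_{-1}^1\!\int_\Sigma\bigl(F(h)-F(h_0)\bigr)\,ds+O(\eps^{3/2}).$$
\end{stmt}

\pf{Proof}
We begin with an observation. Let $\theta(s,y)$ be a smooth family of forms on
$\Sigma$, with compact support in $(-1,1)\times\Sigma$. Let $\chi(t)$ be a
fixed cutoff function equal to $1$ near $0$. Then
\begin{equation}\label{layer}
dt\wedge\theta(t/\eps,y)=
d\Bigl(\eps\,\chi(t)\int_{-1}^{t/\eps}\theta(s,y)\,ds\Bigr)+O(\eps)
\quad\hbox{in }L^2,
\end{equation}
and the form being differentiated is smooth with compact support.

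Along $\Sigma$ write $\alpha=\phi+dt\wedge\psi$ and
$\beta=\tilde\phi+dt\wedge\tilde\psi$. Let $\star_h$ and $\star_0$ be the Hodge
stars of $h$ and $h_0$ on $\Sigma$, so that
$*\alpha=\star_0\psi+(-1)^qdt\wedge\star_0\phi$ along $\Sigma$. Define
$\psi'(s,y)$ by $\star_h\psi'=\star_0\psi$, and put
$$\alpha_\eps=\alpha+dt\wedge(\psi'-\psi)(t/\eps,y).$$
By (\ref{layer}), $\alpha_\eps-\alpha$ is within $O(\eps)$ of $W$. By the
choice of $\psi'$,
$$*_\eps\alpha_\eps-*\alpha=
(-1)^qdt\wedge\bigl((\star_h-\star_0)\phi\bigr)(t/\eps,y)+O(\eps).$$
By (\ref{layer}) again, this is within $O(\eps)$ of the differential of a
smooth, compactly supported form. Every $w\in W$ is closed and $g$-orthogonal
to $\alpha$. Hence
$|\langle w,\alpha_\eps\rangle_{g_\eps}|=|\int w\wedge*_\eps\alpha_\eps|
\le C\eps\|w\|$. The two estimates together give
$$\|P_{g_\eps}\alpha-\alpha_\eps\|=O(\eps).$$

Next, $\Gamma_{g_\eps}([\alpha],[\beta])=\langle P_{g_\eps}\alpha,\beta\rangle_{g_\eps}$.
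Also $\Gamma_g([\alpha],[\beta])=\langle P_{g_\eps}\alpha,\beta\rangle_g$,
because $P_{g_\eps}\alpha-\alpha$ lies in $W$. Since
$\|(*_\eps-*)\beta\|=O(\eps^{1/2})$, the difference of the two is
$$\int P_{g_\eps}\alpha\wedge(*_\eps-*)\beta
=\int\alpha_\eps\wedge(*_\eps-*)\beta+O(\eps^{3/2}).$$
The last integrand is supported in $|t|<\eps$. Up to $O(\eps)$ it equals
$$dt\wedge\bigl(\phi\wedge(\star_h-\star_0)\tilde\phi
+\psi'\wedge(\star_h-\star_0)\tilde\psi\bigr).$$
The first term in the parentheses is $F_1(h)-F_1(h_0)$. For the second, we have
$$\psi'\wedge\star_h\tilde\psi=\tilde\psi\wedge\star_0\psi=F_2(h_0),\qquad
\psi'\wedge\star_0\tilde\psi
=\langle\star_h\psi',\star_0\tilde\psi\rangle_h\vol_h=F_2(h).$$
Substituting $t=\eps s$ gives the result. \done

\begin{stmt}{Lemma 3}
Let $U\subset M$ be open and non-empty. Suppose that no change of $g$ with
compact support in $U$ increases the rank of $\Gamma_g$. Then $g$ is
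transverse.
\end{stmt}

\pf{Proof}
Let $\Gamma_g$ have rank $\ell$, and choose $\alpha_1,\dots,\alpha_\ell\in I'$
and $\beta_1,\dots,\beta_\ell\in V'$ on which its matrix is the identity.
Adjoin any $\alpha\in K$ and $\beta\in J$, and take $\Sigma\subset U$. The
matrix of $\Gamma_{g_\eps}$ on the enlarged families is singular, by
hypothesis. By Lemma 2 its determinant is
$$\eps\int_{-1}^1\!\int_\Sigma\bigl(F(h)-F(h_0)\bigr)\,ds+O(\eps^{3/2}),$$
where $F$ is formed from $\alpha$ and $\beta$. So the integral vanishes for
every admissible family $h$.

Take $h=h_0+\rho(s,y)(h_1-h_0)$, where $h_1$ is any metric on $\Sigma$ and
$0\le\rho\le1$. Let $\rho$ tend to the characteristic function of the product
of $(-1,1)$ with a disc, and then shrink the disc to a point. We conclude that
{\it for each $x\in U$ and each hyperplane $H\subset T_xM$, the value $F(h)$ is
the same for all inner products $h$ on $H$.} By bilinearity this remains true
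for $\alpha$ and $\beta$ in the complexifications of $K$ and $J$. Now
$$F(\lambda^2h)=\lambda^{n-2q-1}F_1(h)-\lambda^{2q-n-1}F_2(h)
\qquad\hbox{for }\lambda>0 .$$
So for all $h$ we have $F_1(h)=0$ if $n<2q$, $F_2(h)=0$ if $n>2q$, and
$F_1(h)=F_2(h)$ if $n=2q$.

Suppose that $g$ is not transverse, and choose $\alpha$ and $\beta$ non-zero.
If $q$ is exceptional, take one of them self-dual and the other anti-self-dual.
If $n=2q$ with $q$ odd, then $*^2=-1$, and we take both in the $\sqrt{-1}$
eigenspace of $*$. In these two cases $F_2=-F_1$, so that $F_1=0$. Thus in
every case one of $F_1$, $F_2$ vanishes for all $x$, $H$ and $h$.

By unique continuation there is a point $x\in U$ at which neither $\alpha$ nor
$\beta$ vanishes. Since $0<q<n$, we can choose $H$ so that $\alpha$, $\beta$,
$*\alpha$ and $*\beta$ all have non-zero restrictions to $H$. To reach a
contradiction, it suffices to show that any two non-zero complex $k$-forms
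$\sigma,\tau$ on $H$ satisfy $\langle\sigma,\tau\rangle_h\ne0$ for some $h$.

The functions $\sigma(e_1,\dots,e_k)$ and $\tau(e_1,\dots,e_k)$ are non-zero
polynomials on $H^k$, so there is a $k$-tuple at which neither vanishes. Extend
it to a basis, and let $h$ make
$e_1,\dots,e_k,\lambda e_{k+1},\dots,\lambda e_{n-1}$ orthonormal. As
$\lambda\to0$, the product $\langle\sigma,\tau\rangle_h$ tends to
$\sigma(e_1,\dots,e_k)\,\tau(e_1,\dots,e_k)\neq0$. \done

\pf{Proof of Theorem 3}
Lemma 1 gives the inequality. For another metric $g'$ in the class, write
$\langle\cdot,\cdot\rangle_{g'}=\langle A\,\cdot,\cdot\rangle_g$, where $A$ is
bounded, positive and invertible. With $P_W$ the $g$-orthogonal projection onto
$W$, we have
$$P_{g'}=1-(P_WA|_W)^{-1}P_WA .$$
So each value of $\Gamma_{g'}$ is a real-analytic function of $A$. In
particular $\dim K=\dim I-\rank\Gamma_{g'}$ is upper semicontinuous in the
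uniform topology, and the set where it takes the value $\mu$ is open.

Given $g$ and $U$, choose a metric $g_1$ of maximal rank among those which
agree with $g$ outside a compact subset of $U$. By Lemmas 3 and 1 it has
$\dim K=\mu$. Choose a minor of $\Gamma$ of that rank which is non-zero at
$g_1$. Along the segment $g+\tau(g_1-g)$ this minor is analytic in $\tau$, so
it has only finitely many zeros in $[0,1]$. Hence $\dim K=\mu$ for all small
$\tau>0$. \done

\head{5. Stokes' theorem on a stratified space}

We return to the setting of Theorem 1 and determine the spaces $V^q$. In a
chart with the metric (\ref{model}), put $N=\R^m\times(0,1)$. Write a form as
$u=\sum u_j$, where $u_j$ is a form on $N$ with values in the $L^2$ forms of
degree $j$ on the regular part of $L$. Then
\begin{equation}\label{norm}
\|u\|^2=\sum_j\int_N|u_j|^2\,r^{\gamma_j}\,dx\,dr,\qquad\gamma_j=c(f-2j).
\end{equation}
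Let $L^2_\gamma$ denote the space defined by the weight $r^\gamma$. Since
$r<1$, we have $L^2_{\gamma'}\subset L^2_\gamma$ when $\gamma'\le\gamma$.

The first lemma refines, degree by degree, the $L^2$ Stokes theorem of Cheeger
[1980]. For a single edge, compare Hunsicker and Mazzeo [2005].

\begin{stmt}{Lemma 4}
Stokes' theorem holds in degree $p$ whenever $p<\kappa$ or $p\ge n-\kappa$.
\end{stmt}

\pf{Proof}
By the symmetry $p\leftrightarrow n-1-p$ we may assume that $p<\kappa$. Forms in
$\dom d$ with compact support in $M$ lie in $\dom d_0$, by mollification. So it
suffices to approximate each $p$-form $u\in\dom d$, in the graph norm, by forms
which vanish near the singular set.

We treat the strata in order of increasing dimension. Suppose that $u$ already
vanishes near all strata of dimension less than $m$. Cutoff functions of $x$
and $r$ have bounded differentials. Using them, we reduce to the case where $u$
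is supported in a compact subset of one chart $\mathbb B^m\times C(L)$. We must
approximate $u$ by forms of the same kind which vanish near $r=0$. After
convolving in $x$, we may assume that all $x$-derivatives of $u$ and $du$ are
square integrable.

The decomposition (\ref{hodge}) holds on the link, by the $L^2$ de\,Rham
Theorem. Let $\Pi$ be the projection to its middle summand. Let $G$ be the
bounded operator which inverts $d_L\colon(\ker d_L)^\perp\to\im d_L$ and is
zero on $(\im d_L)^\perp$. Then $d_LG+Gd_L=1-\Pi$ on $\dom d_L$.

Let $\Pi$ and $G$ act on the link factor of a form in the chart, writing that
factor first. They preserve supports in $N$, and are bounded for the norm
(\ref{norm}) because $\gamma_{j+1}<\gamma_j$. We have
$$d\Pi u=\Pi du,\qquad u=\Pi u+dGu+Gdu,\qquad dGdu=du-\Pi du .$$
These identities are clear for forms that are smooth on $N$ with values in
$\dom d_L$. They follow in general, as identities of distributions, by
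mollifying locally in $N$. Thus $\Pi u$, $Gu$ and $Gdu$ lie in $\dom d$. It
suffices to approximate each of them, since $d$ is continuous in the graph
norm.

Let $v$ be one of these three forms, and let $v_j$ be a non-zero component of
it. Then $j\le p<\kappa$. The values of $v$ are orthogonal to $\im d_L$. So the
two terms of $(dv)_j=\pm d_Nv_j+d_Lv_{j-1}$ are orthogonal, and each is square
integrable. Hence $v_j\in\dom d$, and we may treat it by itself.

Put $k=j$ if $v=\Pi u$, and $k=j+1$ otherwise; in either case $k\le f$. Put
$\gamma=\gamma_j$ and $\gamma'=\gamma_k\le\gamma$. Then $v_j$ and its
$x$-derivatives lie in $L^2_{\gamma'}$, and $d_Nv_j$ lies in $L^2_\gamma$. We
claim that
\begin{equation}\label{alt}
\gamma\ge1\qquad\hbox{or}\qquad\gamma'\le-1 .
\end{equation}
If $2j<f$, then $\gamma\ge1$, because condition (ii) of (\ref{threshold}) fails
for $j$. Suppose that $2j\ge f$. Then $2k>f$; when $v=\Pi u$, this is because
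condition (i) fails for $j$. Since $0\le f-k\le j<\kappa$, condition (ii) fails
for $f-k$. So $\gamma'=-\gamma_{f-k}\le-1$, which proves (\ref{alt}).

Write $v_j=\phi+dr\wedge\psi$. Since $d_Nv_j$ and $d_x\psi$ lie in
$L^2_\gamma$, so does $\partial_r\phi$. Let $\|\phi(r)\|$ be the unweighted
$L^2$ norm over $\R^m\times L$. For a large constant $\ell$, put
$a(r)=(\|\phi(r)\|^2+r^{2\ell})^{1/2}$. This function is positive and locally
absolutely continuous, and
$$\int_0^1a^2r^{\gamma'}dr<\infty,\qquad\int_0^1(a')^2r^\gamma\,dr<\infty .$$
If $\int_0^1a^{-2}r^{-\gamma}dr$ were finite, then $(\log a)'$ would be
integrable by the Cauchy--Schwarz inequality. So $a$ would have a finite,
positive limit at $0$. This would force $\gamma<1$ and $\gamma'>-1$, contrary
to (\ref{alt}). Hence the integral diverges at $0$.

Given a small $\eps>0$, choose $\eps'\in(0,\eps)$ with
$\int_{\eps'}^\eps a^{-2}r^{-\gamma}dr=1/\eps$. Let $\chi(r)$ be the Lipschitz
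function which is $0$ for $r\le\eps'$, is $1$ for $r\ge\eps$, and has derivative
$\eps a^{-2}r^{-\gamma}$ in between. Then
$$\|d\chi\wedge v_j\|^2\le\int(\chi')^2a^2r^\gamma\,dr=\eps .$$
So $\chi v_j\to v_j$ in the graph norm as $\eps\to0$. \done

\begin{stmt}{Lemma 5}
If $\kappa<q<n-\kappa$, then $V^q$ is infinite-dimensional. If moreover $q$ is
exceptional, then $v^+=v^-=\infty$.
\end{stmt}

\pf{Proof}
Work in a chart at a stratum which satisfies (\ref{threshold}) with $j=\kappa$.
Let $\chi(r)$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. We shall
choose closed forms $\theta,\theta'$ of degrees $q-1$ and $n-q-1$, a coordinate
$t$, and a smooth function $\rho\ne0$ of compact support, and put
$$u=\chi\rho\,\theta,\qquad u'=\chi\rho_t\,\theta',\qquad
\hbox{where }\rho_t=\partial\rho/\partial t .$$

In case (i) we have $1\le q-\kappa\le m$. Take a non-zero $\kappa$-form $\eta$
in $\ker d\cap\ker\delta_0$ on the link, so that $\star\eta$ is closed as well.
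Let $t=x_1$ and $\rho=\rho(x)$, and let
$$\theta=dx_2\wedge\dots\wedge dx_{q-\kappa}\wedge\eta,\qquad
\theta'=dx_{q-\kappa+1}\wedge\dots\wedge dx_m\wedge\star\eta .$$
Since $\gamma_\kappa=0$, both $u$ and $u'$ lie in $\dom d$.

In case (ii) there is an integer $k$ with $\kappa<k\le f-\kappa$ and
$0\le q-k\le m$. Take local coordinates $y_1,\dots,y_f$ on the regular part of
$L$. Let $t=y_1$, let $\rho=\rho(x,y)$ be supported in the coordinate patch,
and let
\begin{align*}
\theta&=dx_1\wedge\dots\wedge dx_{q-k}\wedge dy_2\wedge\dots\wedge dy_k,\\
\theta'&=dx_{q-k+1}\wedge\dots\wedge dx_m\wedge dy_{k+1}\wedge\dots\wedge dy_f .
\end{align*}
The link degrees in $u$, $du$, $u'$ and $du'$ are at most $f-\kappa$, and
$\gamma_{f-\kappa}>-1$. So again $u,u'\in\dom d$.

In both cases, integration by parts in $t$ gives
$$\int_M du\wedge du'
=\pm\int_0^1\chi\chi'\,dr\int(\rho\rho_{tt}-\rho_t^2)\,dt\wedge\theta\wedge\theta'
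=\pm\int\rho_t^2\,dt\wedge\theta\wedge\theta'\neq0 .$$
Now use infinitely many functions $\rho$ with disjoint supports. Since $W^q$
pairs to zero with $B^{n-q}$, the resulting forms $du$ are linearly independent
in $V^q$. Finally, $du\wedge du=0$, because $du=d(\chi\rho)\wedge\theta$. So
for exceptional $q$ the pairs $du,du'$ span infinitely many mutually orthogonal
hyperbolic planes in $V^q$. \done

\head{6. Proof of Theorem 1}

By the $L^2$ de\,Rham Theorem, $H^*_{(2)}\cong IH^*(X)$ is finite-dimensional.
So $\im d+\im\delta$ is closed, and Theorem 2 gives
$$H^p(\Harm^*(M),d)\cong IH^p(X)\oplus\Echo^{p-1},$$
where $\Echo^q$ is the kernel of the projection $H^q_{(2)}\to K^q$. Thus
$\dim\Echo^q=b_q-\dim K^q$.

\smallskip
(a) By Lemma 4, Stokes' theorem holds in degree $q$. So $Z^q=\ker d$ and
$K^q\cong H^q_{(2)}$, and hence $\Echo^q=0$.

\smallskip
(b) By Lemma 4, Stokes' theorem holds in degree $\kappa-1$. Taking adjoints, we
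get $\delta=\delta_0$ on $\kappa$-forms. So $K^\kappa=\ker d_0\cap\ker\delta$.
The Hodge star carries this space onto $\ker\delta_0\cap\ker d$ in degree
$n-\kappa$, which has dimension $b_{n-\kappa}$ by (\ref{hodge}).

\smallskip
(c) The space $I^q$ embeds in $H^q_{(2)}$, so it is finite-dimensional. By
Lemma 5, the number $\mu$ in Theorem 3 is $0$. Hence $K^q=0$ for a generic
metric.

\smallskip
(d) Let $Y$ be the connected sum of $S^k\times S^{k+1}$ with the suspension of
the torus $T^{2k}$, formed at a regular point and given a conical metric. Put
$m=n-2k-1$, so that $1\le q-k\le m$. Let $X=Y\times T^m$, with the product
metric for a flat torus. Both $X$ and $Y$ have threshold $k$.

The regular part of $X$ contains submanifolds $S^{k+1}\times T^{m-q+k}$ and
$S^k\times T^{q-k}$ which meet transversally in one point. Their Thom forms lie
in $Z^q$ and $Z^{n-q}$, and their product has non-zero integral. By
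(\ref{star}), the first of them is not in $B^q$. So $I^q\ne0$.

We show that $\Gamma_g=0$. The torus $T^m$ acts on $X$ by isometries, and it
acts trivially on $I^q$ by Cartan's homotopy formula. So
$\Gamma_g([\alpha],[du])$ is unchanged if we replace $u$ by its average over
the torus. We may therefore assume that $u=\sum u_i\wedge\theta_i$, where the
$\theta_i$ are a basis of the constant forms on $T^m$ and the $u_i$ lie in
$\dom d$ on $Y$.

By Lemma 4, Stokes' theorem holds on $Y$ in every degree except $k$. Hence
$V^j=0$ on $Y$ for all $j$, and each $du_i$ lies in $\ker d_0$. So
$du=\sum du_i\wedge\theta_i$ lies in $\ker d_0$ on $X$, which means that
$[du]=0$ in $V^q$. Thus $\Gamma_g=0$ and $\dim K^q=\dim I^q>0$. Therefore
$\Echo^q\neq IH^q(X)$, and Theorem 1 is proved. \done

\head{References}

\begin{description}
\item[1957] N.\ Aronszajn, {\it A unique continuation theorem for solutions of
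elliptic partial differential equations or inequalities of second order},
J.\ Math.\ Pures Appl.\ {\bf 36}, 235--249.

\item[1976] K.\ Uhlenbeck, {\it Generic properties of eigenfunctions},
Amer.\ J.\ Math.\ {\bf 98}, 1059--1078.

\item[1980] J.\ Cheeger, {\it On the Hodge theory of Riemannian
pseudomanifolds}, Proc.\ Sympos.\ Pure Math.\ {\bf 36}, 91--146.

\item[1992] J.\ Br\"uning and M.\ Lesch, {\it Hilbert complexes},
J.\ Funct.\ Anal.\ {\bf 108}, 88--132.

\item[2003] E.\ Beretta, E.\ Francini and M.\ Vogelius, {\it Asymptotic
formulas for steady state voltage potentials in the presence of thin
inhomogeneities. A rigorous error analysis}, J.\ Math.\ Pures Appl.\ {\bf 82},
1277--1301.

\item[2004] K.\ Honda, {\it Transversality theorems for harmonic forms},
Rocky Mountain J.\ Math.\ {\bf 34}, 629--664.

\item[2005] E.\ Hunsicker and R.\ Mazzeo, {\it Harmonic forms on manifolds with
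edges}, Int.\ Math.\ Res.\ Not.\ {\bf 2005}, 3229--3272.

\item[2006] S.\ Cappell, D.\ DeTurck, H.\ Gluck and E.\,Y.\ Miller,
{\it Cohomology of harmonic forms on Riemannian manifolds with boundary},
Forum Math.\ {\bf 18}, 923--931; arXiv:math/0508372.

\item[2009] C.\ Shonkwiler, {\it Poincar\'e duality angles for Riemannian
manifolds with boundary}, arXiv:0909.1967.

\item[2014] F.\ Bei, {\it General perversities and $L^2$ de Rham and Hodge
theorems for stratified pseudomanifolds}, Bull.\ Sci.\ Math.\ {\bf 138}, 2--40;
arXiv:1107.3972.

\item[2025] F.\ Bei and M.\ Spreafico, {\it On the cohomology of
$L^2$-harmonic forms of an incomplete Riemannian manifold}, arXiv:2512.13854.
\end{description}

\end{document}
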